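\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{theorem}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sO}{\mathscr O}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\wt}{\widetilde}
\newcommand{\Mov}{\overline{\mathrm{Mov}}^1}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the orbifold Chern class inequalities]{A short proof of the orbifold Chern class inequalities for movable log-canonical divisors}
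\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rousseau and Taji proved that a mildly singular threefold pair $(X,D)$ with $K_X+D$ movable has pseudoeffective orbifold $c_2$ and satisfies the Miyaoka--Yau inequality. We give a short proof of both results, valid in every dimension. It uses stability only with respect to one ample divisor. Their restriction theorem for movable classes is replaced by the deletion of some steps from the ordinary Harder--Narasimhan filtration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Miyaoka \cite{Miy87}, a complex projective manifold $X$ of dimension $n$ with $K_X$ nef satisfies
$$0\le K_X^2\cdot A^{n-2}\le 3c_2(X)\cdot A^{n-2}$$
for every ample divisor $A$. His proof applies the Bogomolov--Gieseker inequality to the Harder--Narasimhan quotients of $\Omega^1_X$, taken with respect to a perturbation of the curve class $K_X\cdot A^{n-2}$.

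If $K_X$ is only movable, this class is no longer given as a product of nef divisors, and the classical theory of semistable sheaves does not apply to it. Rousseau and Taji \cite{RT16} overcame this obstacle for threefold pairs. We show that it can be avoided altogether, and obtain their two inequalities in the following form.

\begin{theorem}\label{thm:c2}
Let $(X,D)$ be a projective lc pair of dimension $n\ge2$ that is log-smooth in codimension two. If $K_X+D\in\Mov(X)$, then every ample divisor $A$ satisfies
$$c_2(X,D)\cdot A^{n-2}\ge0.$$
\end{theorem}

\begin{theorem}\label{thm:MY}
Under the same assumptions,
$$(K_X+D)^2\cdot A^{n-2}\le 3c_2(X,D)\cdot A^{n-2}.$$
\end{theorem}

Here $D$ has rational coefficients and $c_2(X,D)$ is the orbifold Chern class, equal to $c_2\bigl((\Omega^1_X\log D)^{**}\bigr)$ when $D$ is reduced. For $n=3$, log-smoothness in codimension two means that the pair has isolated singularities. We thus recover \cite[Thms.~1.1 and 1.2]{RT16}, as well as the orbifold versions \cite[Cor.~5.2 and Thm.~7.1]{RT16}.

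The proof has two ingredients. The first, which is the contribution of this note, is Lemma~\ref{lem:key}. Consider the filtrations of a sheaf whose quotients have decreasing $A$-slopes and satisfy the Bogomolov--Gieseker inequality, without necessarily being semistable. In a \emph{shortest} such filtration the slopes decrease for $(K_X+D)\cdot A^{n-2}$ too, and Miyaoka's computation needs nothing more from the filtration. The second ingredient, as in \cite{RT16}, is the semipositivity theorem of Campana and P\u aun \cite{CP19}; see Section~\ref{sect:semipos}.

For completeness we also deduce the non-vanishing theorem \cite[Thm.~1.4]{RT16}. The application to Lang--Vojta's conjecture in \cite[Sect.~8]{RT16} is not repeated here.

\begin{theorem}[Non-vanishing]\label{thm:NV}
Let $H$ be a very ample divisor on a projective threefold $Y$ with canonical singularities. If $K_Y+H$ is Cartier, nef and not numerically trivial, then $H^0(Y,K_Y+H)\ne0$.
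\end{theorem}

Let us compare this with earlier work. The restriction theorem of \cite[Sect.~3]{RT16} is a case analysis in rank three. It rests on Fujita approximation, on Langer's restriction theorem, and on the Harder--Narasimhan and tensor product theorems for movable classes \cite{GKP16}. Rousseau and Taji later treated log-smooth pairs of any dimension with $K_X+D$ pseudoeffective, at the price of an error term \cite{RT22}. There they combine Harder--Narasimhan filtrations for movable classes with the higher-dimensional form of Bogomolov's instability theorem \cite{Mor95, Lan04} and a perturbation of the boundary. The proof below needs none of these tools, nor $\bQ$-twisted sheaves, and it puts no other theorem in their place. Remark~\ref{rem:history} discusses the closest relatives of Lemma~\ref{lem:key}. The numerical estimates in Sections~\ref{sect:c2} and~\ref{sect:MY}, including the separate treatment of subsheaves of rank at most two, are Miyaoka's \cite{Miy87}, and they also appear in \cite{RT16}.

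\section{Definitions and background}

All varieties are defined over $\mathbb C$.

\subsection{Movable divisors}
Let $X$ be normal and projective of dimension $n\ge 2$. The \emph{movable cone} $\Mov(X)$ is the closed convex cone spanned by the classes of effective $\bQ$-Cartier divisors $P$ such that, for every ample $\bQ$-divisor $A$, the stable base locus of $P+A$ contains no divisor. It contains the nef cone and consists of pseudoeffective classes.

\begin{lemma}\label{lem:mov}
If $P\in\Mov(X)$, $A$ is ample and $G\subset X$ is a prime divisor, then $P\cdot A^{n-2}\cdot G\ge0$.
\end{lemma}

\begin{proof}
We may take $P$ to be one of the generators above. For rational $\varepsilon>0$, the divisor $P+\varepsilon A$ is $\bQ$-linearly equivalent to an effective divisor not containing $G$. Hence $(P+\varepsilon A)\cdot A^{n-2}\cdot G\ge0$, and we let $\varepsilon\to0$.
\end{proof}

\subsection{Chern classes and the positive cone}

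\begin{setup}\label{setup}
Let $Y$ be a normal projective variety of dimension $n\ge2$, smooth in codimension two, and let $H$ be an ample divisor. For $i\le2$ we have $A_{n-i}(Y)=A^i(Y_{\rm reg})$. This defines $c_1$ and $c_2$ of a coherent sheaf, and the product of two classes $x,y\in A_{n-1}(Y)_{\bQ}$. \emph{On $Y$ we omit the factor $H^{n-2}$}, so that $x\cdot y$ and $c_2(\sF)$ denote numbers. The \emph{positive cone} is
$$\cC=\{x\in A_{n-1}(Y)_{\bQ}\mid x^2>0,\ x\cdot H>0\}.$$
\end{setup}

If $mH$ is very ample, then $n-2$ general members of $|mH|$ cut out a smooth irreducible surface $S\subset Y_{\rm reg}$, and $x|_S\cdot y|_S=m^{n-2}\,x\cdot y$. By Riemann--Roch, the classes in $\cC$ are big on $S$. By the Hodge index theorem on $S$, the cone $\cC$ is convex, and
\begin{align}
x\cdot y&>0 &&\text{if } x\in\cC,\ y^2\ge0 \text{ and } y\cdot H>0,\label{eq:H1}\\
x^2\,y^2&\le(x\cdot y)^2 &&\text{if } y^2>0.\label{eq:H2}
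\end{align}

\subsection{Two classical inequalities}
In Set-up~\ref{setup}, the slope of a torsion-free sheaf $\sF$ of rank $r>0$ is $c_1(\sF)\cdot H/r$. Semistability always refers to this slope. We put
$$\delta(\sF)=2c_2(\sF)-c_1(\sF)^2+\tfrac1r\,c_1(\sF)^2 .$$

\begin{theorem}[Bogomolov--Gieseker inequality]\label{thm:BG}
If $\sF$ is semistable, then $\delta(\sF)\ge0$.
\end{theorem}

See \cite[Cor.~4.7]{Miy87}, or combine \cite[Thms.~3.4.1 and 7.1.1]{HL10}. The next result is needed only for Theorem~\ref{thm:MY}.

\begin{theorem}[Bogomolov, Sommese, Miyaoka]\label{thm:surface}
Let $B$ be a reduced simple normal crossing divisor on a smooth projective surface $S$. If $\sF\subseteq\Omega^1_S(\log B)$ is a non-zero locally free subsheaf with big determinant, then $\sF$ has rank two and $c_1(\sF)^2\le3c_2(\sF)$.
\end{theorem}

Rank one is excluded by Bogomolov--Sommese vanishing \cite[Cor.~6.9]{EV92}. For the inequality see \cite[Rem.~4.18]{Miy84} and \cite{Lan01}.

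\subsection{Orbifold cotangent sheaves}
A \emph{pair} $(X,D)$ is a normal variety with a divisor $D=\sum d_iD_i$, where the $D_i$ are distinct prime divisors and $d_i\in(0,1]\cap\bQ$. Let $X^\circ$ be the largest open set on which $X$ is smooth and $\supp D$ has simple normal crossings. All our pairs are projective and \emph{log-smooth in codimension two}, that is, $X\setminus X^\circ$ has codimension at least three. The orbifold Chern classes are defined on $X^\circ$ by
$$c(X,D)=c(\Omega^1_X)\cdot\prod_i\frac{1-(1-d_i)D_i}{1-D_i}.$$
In particular $c_1(X,D)=K_X+D$, and $c_2(X,D)\in A_{n-2}(X)_{\bQ}$.

\begin{definition}[Orbifold cotangent sheaf]
We call a finite surjective morphism $f:Y\to X$ \emph{adapted} if $f^*D$ is integral and $Y$ is normal and smooth in codimension two. (As in \cite[Sect.~2.3]{RT16}, the last condition is needed to define $c_2$ on $Y$.) The sheaf $\Omega^{[1]}_{(Y,f,D)}$ is the reflexive sheaf given on $Y_{\rm reg}\cap f^{-1}(X^\circ)$ by the residue sequence
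$$0\to\Omega^{[1]}_{(Y,f,D)}\to f^*\Omega^1_X(\log\lceil D\rceil)\to\bigoplus_i\sO_{(1-d_i)f^*D_i}\to0 .$$
\end{definition}

An effective divisor $G$ on a smooth variety has $c(\sO_G)=(1-G)^{-1}$. Hence this sequence and the usual residue sequence on $X^\circ$ give
\begin{equation}\label{eq:pullback}
c_i\bigl(\Omega^{[1]}_{(Y,f,D)}\bigr)=f^*c_i(X,D),\qquad i=1,2.
\end{equation}
By the projection formula, Theorems~\ref{thm:c2} and~\ref{thm:MY} are therefore equivalent to the corresponding inequalities for $\Omega^{[1]}_{(Y,f,D)}$ and $H=f^*A$. If these hold for one adapted morphism, they hold for all.

If $X=X^\circ$, Kawamata's construction gives an adapted Galois cover that is smooth and on which the preimage of $\supp D$ has simple normal crossings; see \cite[Sect.~5]{CP19}. We call it a \emph{Kawamata cover}.

\section{Shortening the Harder--Narasimhan filtration}

The Harder--Narasimhan filtration orders the slopes of its quotients for one polarization. If we ask the quotients only to satisfy $\delta\ge0$, their slopes can be ordered for the whole positive cone at once.

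\begin{lemma}[A filtration ordered by the positive cone]\label{lem:key}
In Set-up~\ref{setup}, every torsion-free sheaf $\sE\neq0$ has a filtration $0=\sE_0\subsetneq\dots\subsetneq\sE_t=\sE$ with torsion-free quotients $\sQ_i=\sE_i/\sE_{i-1}$, of ranks $r_i$, such that, with $v_i=c_1(\sQ_i)/r_i$,
$$\delta(\sQ_i)\ge0\quad(1\le i\le t)\qquad\text{and}\qquad v_i-v_{i+1}\in\cC\quad(1\le i<t).$$
\end{lemma}

\begin{proof}
Call a filtration \emph{admissible} if its quotients are torsion-free, $\delta(\sQ_i)\ge0$ for all $i$, and $v_1\cdot H>\dots>v_t\cdot H$. The Harder--Narasimhan filtration is admissible by Theorem~\ref{thm:BG}. Choose an admissible filtration with $t$ minimal. We only have to show that $(v_i-v_{i+1})^2>0$ for all $i<t$.

The sheaf $\sG=\sE_{i+1}/\sE_{i-1}$ is an extension of $\sQ_{i+1}$ by $\sQ_i$. So it is torsion-free, and its slope lies between theirs. Since $2c_2-c_1^2=-2\,\mathrm{ch}_2$ is additive in exact sequences,
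\begin{equation}\label{eq:merge}
\delta(\sG)=\delta(\sQ_i)+\delta(\sQ_{i+1})-\frac{r_ir_{i+1}}{r_i+r_{i+1}}\,(v_i-v_{i+1})^2 .
\end{equation}
If $(v_i-v_{i+1})^2\le0$, then $\delta(\sG)\ge0$, and deleting $\sE_i$ leaves a shorter admissible filtration. This is a contradiction.
\end{proof}

\begin{remark}[Relation to Bogomolov instability]\label{rem:history}
The identity \eqref{eq:merge} is standard. It is commonly used to split a sheaf while the polarization moves to a wall, as in \cite[Prop.~3.1]{Lan22}. Here the polarization is fixed and the identity is used to merge quotients, much as one pools adjacent violators in isotonic regression.

The closest earlier statement that we know is due to Moriwaki. In the proof of \cite[Cor.~2.5]{Mor95} he constructs a similar filtration by repeated use of the instability theorem \cite[Thm.~2.3]{Mor95}, which he proves by a boundedness argument and induction on the rank. Lemma~\ref{lem:key} reverses this order: if $\sE$ has rank $r$ and $\delta(\sE)<0$, then $t\ge2$ and $v_1-\frac1rc_1(\sE)=\frac1r\sum r_i(v_1-v_i)\in\cC$, which is the instability theorem.
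\end{remark}

\section{Semipositivity of the orbifold cotangent sheaf}\label{sect:semipos}

Campana and P\u aun established the following for log-smooth pairs. As in \cite[Sect.~4]{RT16}, we apply it on a resolution. By \eqref{eq:pullback} we need only one cover of $X$, so there is no need to compare semipositivity on different covers.

\begin{theorem}[{Orbifold semipositivity, \cite[Thm.~1.3]{CP19}}]\label{thm:CP}
Let $(X,D)$ be a log-smooth projective pair with $K_X+D$ pseudoeffective, and $g:Y\to X$ a Kawamata cover. Let $\gamma\in N_1(X)_{\mathbb R}$ have non-negative degree on every effective divisor. Then $c_1(\sQ)\cdot g^*\gamma\ge0$ for every torsion-free quotient $\sQ$ of $\Omega^{[1]}_{(Y,g,D)}$.
\end{theorem}

\begin{proposition}[Semipositivity for lc pairs]\label{prop:semipos}
In the setting of Theorem~\ref{thm:c2} there is an adapted morphism $f:Y\to X$ with the following properties, where $H=f^*A$.
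\begin{enumerate}
\item[(a)] The open set $Y^\circ=f^{-1}(X^\circ)$ is smooth, and the reduced divisor $B=f^{-1}(\supp D)$ has simple normal crossings on it.
\item[(b)] In the notation of Set-up~\ref{setup}, $c_1(\sQ)\cdot f^*P\ge0$ for every torsion-free quotient $\sQ$ of $\Omega^{[1]}_{(Y,f,D)}$ and every $\bQ$-Cartier divisor $P\in\Mov(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a projective log resolution $\pi:\wt X\to X$ that is an isomorphism over $X^\circ$ \cite[Thm.~10.45]{Kol13}. Let $\wt D$ be the strict transform of $D$ plus the reduced exceptional divisor. Since $(X,D)$ is lc, $K_{\wt X}+\wt D-\pi^*(K_X+D)$ is effective. Thus $K_{\wt X}+\wt D$ is pseudoeffective.

Let $g:\wt Y\to\wt X$ be a Kawamata cover of $(\wt X,\wt D)$, and let $\wt Y\xrightarrow{\sigma}Y\xrightarrow{f}X$ be the Stein factorization of $\pi\circ g$. Then $\sigma$ is an isomorphism over $Y^\circ$, whose complement has codimension at least three. So $f$ is adapted and (a) holds.

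For (b), put $\gamma=\pi^*P\cdot(\pi^*A)^{n-2}$. For a prime divisor $G\subset\wt X$ we have $\gamma\cdot G=P\cdot A^{n-2}\cdot\pi_*G\ge0$ by Lemma~\ref{lem:mov}. Let $j:Y^\circ\to\wt Y$ be the inclusion and $\wt\sQ$ the image of $\Omega^{[1]}_{(\wt Y,g,\wt D)}$ in $j_*(\sQ|_{Y^\circ})$. This is a torsion-free quotient that agrees with $\sQ$ on $Y^\circ$, so $\sigma_*c_1(\wt\sQ)=c_1(\sQ)$. By the projection formula the number in (b) equals $c_1(\wt\sQ)\cdot g^*\gamma$, which is non-negative by Theorem~\ref{thm:CP}.
\end{proof}

\section{Pseudoeffectivity of the second Chern class}\label{sect:c2}

We now run Miyaoka's computation on the filtration of Lemma~\ref{lem:key}. The result contains \cite[Prop.~5.1]{RT16}.

\begin{proposition}[Positivity of $c_2$ for semipositive sheaves]\label{prop:c2}
In Set-up~\ref{setup}, let $\sE\ne0$ be torsion-free and $L=c_1(\sE)$. Suppose that $c_1(\sQ)\cdot H\ge0$ and $c_1(\sQ)\cdot L\ge0$ for every torsion-free quotient $\sQ$ of $\sE$. Then $L^2\ge0$ and $c_2(\sE)\ge0$.
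\end{proposition}

\begin{proof}
Taking $\sQ=\sE$ gives $L^2\ge0$. For the filtration of Lemma~\ref{lem:key} we have $L=\sum r_iv_i$ and, as $\delta(\sQ_i)\ge0$,
\begin{equation}\label{eq:ch2}
2c_2(\sE)-L^2=\sum_i\bigl(2c_2(\sQ_i)-c_1(\sQ_i)^2\bigr)\ge-\sum_i r_iv_i^2 .
\end{equation}

Suppose that $t\ge2$. Since $\sQ_t$ is a quotient of $\sE$, we have $v_1\cdot H>\dots>v_t\cdot H\ge0$, and so $L\cdot H>0$. Now \eqref{eq:H1} applies to $x=v_i-v_{i+1}$ and $y=L$. Together with the hypothesis on $\sQ_t$, it gives
$$v_1\cdot L>\dots>v_t\cdot L\ge0,$$
and so $L^2>0$.

Consequently, if $L^2=0$, then $t=1$ and \eqref{eq:ch2} reads $2c_2(\sE)\ge0$. If $L^2>0$, put $\alpha_i=v_i\cdot L/L^2$. For any $t\ge1$ we then have
\begin{equation}\label{eq:alpha}
\alpha_1\ge\dots\ge\alpha_t\ge0,\qquad\sum_i r_i\alpha_i=1,\qquad v_i^2\le\alpha_i^2L^2,
\end{equation}
the last by \eqref{eq:H2}. In particular $\alpha_1\le1/r_1$, and \eqref{eq:ch2} yields
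\begin{equation}\label{eq:final}
2c_2(\sE)\ge\Bigl(1-\sum_i r_i\alpha_i^2\Bigr)L^2\ge(1-\alpha_1)L^2\ge\Bigl(1-\frac1{r_1}\Bigr)L^2.
\end{equation}
The right-hand side is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c2}]
Take $f$ and $H$ as in Proposition~\ref{prop:semipos} and $\sE=\Omega^{[1]}_{(Y,f,D)}$, so that $L=f^*(K_X+D)$. Property~(b), for $P=A$ and $P=K_X+D$, is the hypothesis of Proposition~\ref{prop:c2}. We conclude by \eqref{eq:pullback}.
\end{proof}

\section{Effective non-vanishing in dimension three}

Following \cite[Sect.~6]{RT16}, we insert Theorem~\ref{thm:c2} into the Riemann--Roch formula. For a Cartier divisor $L$ on a projective Gorenstein terminal threefold $X$, this formula is
$$24\,\chi(X,L)=(2L-K_X)\cdot\bigl(2L\cdot(L-K_X)+c_2(X)\bigr);$$
see \cite[Thm.~10.2 and Cor.~10.3]{Rei87}. In this section all intersection products are written in full.

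\begin{proof}[Proof of Theorem~\ref{thm:NV}]
Let $\pi:X\to Y$ be a crepant terminalization \cite[Thm.~6.23]{KM98}. Then $K_X=\pi^*K_Y$ is Cartier, and $X$ has isolated singularities. The pull-back $D$ of a general member of $|H|$ is smooth and misses these singularities, and $L=K_X+D$ is nef. So Theorem~\ref{thm:c2} applies to $(X,D)$. It shows that $c_2(X,D)=c_2(X)+L\cdot D$ has non-negative degree on ample divisors, hence on nef ones. As $D$ is nef and big, Kawamata--Viehweg vanishing gives $h^0(Y,K_Y+H)=h^0(X,L)=\chi(X,L)$. Finally,
$$24\,\chi(X,L)=(L+D)\cdot\bigl(L\cdot D+c_2(X,D)\bigr)\ge L\cdot D^2=(K_Y+H)\cdot H^2.$$
The last number is positive because $H$ is ample and $K_Y+H$ is nef and not numerically trivial.
\end{proof}

\section{The Miyaoka--Yau inequality}\label{sect:MY}

The estimate \eqref{eq:final} already has the required constant when $r_1\ge3$. Otherwise we regard $\sE_1$ as a sheaf of logarithmic forms on a surface. Its determinant is big, so only one case remains to be computed.

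\begin{proof}[Proof of Theorem~\ref{thm:MY}]
Keep $f$, $H$, $\sE$ and $L$ from the proof of Theorem~\ref{thm:c2}, and the notation of the proof of Proposition~\ref{prop:c2}. We must show that $L^2\le3c_2(\sE)$. This follows from Proposition~\ref{prop:c2} if $L^2=0$, and from \eqref{eq:final} if $L^2>0$ and $r_1\ge3$. So assume that $L^2>0$ and $r_1\le2$.

\begin{claim}\label{claim}
We have $r_1=2$ and $c_1(\sE_1)^2\le3c_2(\sE_1)$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{claim}.}
We know that $L\cdot H\ge0$, and \eqref{eq:H2} excludes equality. So $L\in\cC$, and by convexity
$$n\,v_1=L+\sum_{i\ge2}r_i(v_1-v_i)\in\cC .$$

Embed $Y$ by a multiple of $H$ and let $S=Y\cap\Lambda$, where $\Lambda$ is a general linear subspace of codimension $n-2$. Then $S\subset Y^\circ$ is smooth and irreducible, and $B|_S$ is reduced with simple normal crossings. The sheaf $\sE_1$ is saturated in $\sE$, hence reflexive, hence locally free outside a set of codimension at least three. Thus $\sE_1|_S$ is locally free, and its determinant is big because $v_1\in\cC$. On $Y^\circ$ we have $\sE_1\subseteq f^*\Omega^1_X(\log\lceil D\rceil)\subseteq\Omega^1_Y(\log B)$, so restriction of forms gives a map
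$$\rho:\sE_1|_S\longrightarrow\Omega^1_S(\log B|_S).$$

This map is injective. Indeed, at a general point $y\in Y$ the fibre of $\sE_1$ is a subspace of $T_y^*Y$ of dimension at most two, so it injects into the dual of a general $2$-plane in $T_yY$. Every such plane is cut out by some $\Lambda$ through $y$. Transversality and injectivity at $y$ therefore hold on a non-empty open subset of the incidence variety $\{(y,\Lambda)\mid y\in Y\cap\Lambda\}$. That variety is irreducible and dominates the Grassmannian. So for general $\Lambda$ the map $\rho$ is injective on some fibre, and hence as a map of sheaves. The claim now follows from Theorem~\ref{thm:surface}.

\medskip

By the claim, the first summand in \eqref{eq:ch2} is at least $-\frac13c_1(\sE_1)^2=-\frac43v_1^2$. Using \eqref{eq:alpha}, we get
$$2c_2(\sE)-L^2\ge-\tfrac43v_1^2-\sum_{i\ge2}r_iv_i^2\ge-\Bigl(\tfrac43\alpha_1^2+\alpha_1(1-2\alpha_1)\Bigr)L^2 .$$
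Since $\alpha_1\le\frac12$, it follows that
$$6c_2(\sE)-2L^2\ge(1-\alpha_1)(1-2\alpha_1)L^2\ge0,$$
as required.
\end{proof}

\end{document}
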